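\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{\bf World-sheet modularity from target-space duality\\ in $\mathcal{N}=2$ supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the one-loop prepotentials of four-dimensional $\mathcal{N}=2$ supergravity that are covariant under the T-duality group of a torus with any number $P\geq1$ of Wilson lines, and are singular only where charged states become massless. Up to theta angles, they correspond one-to-one to weakly holomorphic Jacobi forms of weight $-2$, whose singular coefficients count these states. Neither a world-sheet nor a condition at infinity is assumed. If the theory descends from an anomaly-free six-dimensional supergravity, covariance of the $R^2$-coupling further implies the heterotic level-matching bound on the charges and the sharp bound $P\leq20$ on the rank.
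\end{abstract}

\section{Introduction}

A holomorphic coupling that respects a large discrete symmetry can sometimes be computed without knowing the microscopic theory. The review \cite{CL} highlights one such computation as an example of what supergravity can say about quantum gravity. In four-dimensional $\mathcal{N}=2$ models with the heterotic moduli $S$, $T$ and $U$, the perturbative prepotential is fixed by T-duality, by its logarithmic singularities and by a bound on its growth \cite{dWKLL,AFGNT}. That argument relies on modular forms in one variable. It applies at vanishing Wilson lines, or to the leading terms of an expansion around them.

For general Wilson lines, the prepotential has instead been obtained from the world-sheet. Harvey and Moore \cite{HM} wrote it as a sum of trilogarithms weighted by the coefficients of a supersymmetric index, and their computation has been widely extended \cite{CCL,Naz,AFP,EW1,EW2}. In these works the modularity of the index is an input. So is the left-moving central charge, which gives the bound $P\leq20$ on the number of Wilson lines quoted in \cite{CL}. Bottom-up bounds on ranks and charges in six dimensions similarly assume a unitary conformal field theory on a BPS string \cite{KSV,LW,TV,LP}. Supergravity alone does fix the scaling of couplings at infinite distance, but not the degeneracies of the light towers \cite{KW}.

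In this work we show that the world-sheet input can be derived. After listing our assumptions in section \ref{sec:setup}, we prove in section \ref{sec:prep} that, for every $P\geq1$ and every even lattice of Wilson lines, the singularities determine the prepotential, with no growth condition. Moreover, a prepotential with given singularities exists if and only if they are the singular coefficients of a Jacobi form of weight $-2$. Thus the formula of \cite{HM} is the general solution of the duality constraints. In section \ref{sec:app} we add the $R^2$-coupling and six-dimensional anomaly cancellation. We find that the Jacobi form must have the vacuum energy of the heterotic string, that massless states obey level matching, and that $P\leq20$. These properties are familiar in string vacua. What is new, to our knowledge, is that spacetime principles force them.

Two further lines of work are close to ours. Duality and singularities have been used to constrain $R^4$-couplings in eight dimensions, see \cite{BLM} and references therein. Those couplings are logarithms of automorphic forms, for which one has Borcherds' products \cite{Bor} and converse theorems \cite{Bru,Met}. The result of section \ref{sec:prep} is a converse theorem for a function which is automorphic only up to polynomials. The usual route to such theorems is the injectivity of a theta lift, which has also been studied with local coefficients \cite{BF}. We use instead wall crossing and a variant of the Koecher principle; for related uses of this principle and of Fourier--Jacobi expansions of meromorphic forms, see \cite{WW}. The published results on which we rely are stated in appendix \ref{app}.

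\section{Duality symmetries in the presence of Wilson lines}
\label{sec:setup}

In this section, we describe the class of effective actions to be studied. We write $\ee(x)=e^{2\pi ix}$.

\subsection{Classical couplings}

Let $K$ be a positive definite even lattice of rank $P\geq1$, with dual $K^*$. We consider $P+3$ vector multiplets, whose scalars are a dilaton $s$ and moduli $Z=(\tau,z,\omega)$ with $z\in K\otimes\mathbb{C}$.\footnote{In the notation of \cite{CL}, $\tau=iT$, $\omega=iU$, $z=i\sqrt2\,\phi$ and $s\propto iS$.} The perturbative prepotential is
\begin{equation}\label{F}
F=s\,Q(Z)+h(Z),\qquad Q(Z)=\tau\omega-\tfrac12z^2 .
\end{equation}
The moduli range over the domain $\mathbb{D}$ where $Y={\rm Im}Z=(\tau_2,z_2,\omega_2)$ lies in the future cone, $Q(Y)>0$, $\tau_2>0$.

In the symplectic frame where all gauge fields are weakly coupled, the electric periods are $X=(1,Z,Q(Z))$. Electric charges are $\lambda=(n_0,v,m_0)$, where $v=(n,\ell,m)$, $\ell\in K^*$ and the other entries are integers. Their central charge and norm are
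\begin{equation}
\lambda\cdot X=n_0+v\cdot Z+m_0Q(Z),\qquad N(\lambda)=\tfrac12\lambda\cdot\lambda=nm-\tfrac12\ell^2-n_0m_0,
\end{equation}
with $v\cdot Z=n\tau+\ell\cdot z+m\omega$. We identify $v$ with $(0,v,0)$. The charges form the dual $L^*$ of an even lattice $L$ of signature $(2,P+2)$, and $[\lambda]$ denotes the class in $L^*/L=K^*/K$. We regard $X$ as a null vector in $L\otimes\mathbb{C}$, with $X\cdot\bar X=4Q(Y)$.

The duality group $\Gamma$ consists of the isometries of $L$ that lie in the identity component of ${\rm O}(2,P+2)$ and act trivially on $L^*/L$. It acts on $\mathbb{D}$ by $\gamma X(Z)=j(\gamma,Z)X(\gamma Z)$. It contains the translations of $Z$ by $M=\ZZ\oplus K\oplus\ZZ$, the modular transformations
\begin{equation}\label{sl2}
(\tau,z,\omega)\to\left(\frac{a\tau+b}{c\tau+d},\ \frac{z}{c\tau+d},\ \omega-\frac{c\,z^2}{2(c\tau+d)}\right),\qquad j=c\tau+d,
\end{equation}
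and a subgroup $\Gamma_M$ of Lorentz transformations of $Z$, with $j=1$. Let $\langle\ ,\ \rangle$ be the bilinear form with $\langle Z,Z\rangle=2Q(Z)$. For $u,k\in M$ with $Q(u)=\langle u,k\rangle=0$, the group $\Gamma_M$ contains
\begin{equation}\label{transv}
E_{u,k}(Z)=Z+\langle Z,u\rangle k-\langle Z,k\rangle u-Q(k)\langle Z,u\rangle u .
\end{equation}
For $u=u_0\equiv(0,0,1)$ and $k\in K$, this is the shift $z\to z+k\tau$, $\omega\to\omega+k\cdot z+\frac12k^2\tau$.

We will repeatedly use that \emph{the rays through the orbit $\Gamma_Mu_0$ are dense in the future light cone}. Indeed, let $u\in M$ be a future null vector not parallel to $u_0$. Since $P\geq1$, we can choose $k$ as above with $Q(k)<0$. For large integers $t$,
\begin{equation}\label{dense}
E_{u,tk}(u_0)=t^2\,|Q(k)|\,\langle u_0,u\rangle\,u+O(t),
\end{equation}
so the orbit approaches every rational null ray, and these are dense. The same formula shows that a $\Gamma_M$-invariant cubic form on the light cone vanishes. Note also that the complex light cone is an irreducible quadric. A polynomial vanishing on an open set of real null rays therefore vanishes on all of it.

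\subsection{Quantum corrections}

Let $\PP$ be the space of complex quadratic forms in $X$, viewed as functions of $Z$. It is spanned by the polynomials of degree at most two, by $Q$ times linear functions, and by $Q^2$. Adding a real element of $\PP$ to $h$ shifts the theta angles. Following \cite{dWKLL,AFGNT}, we make two assumptions.
\begin{itemize}
\item[(i)] \emph{Duality.} The function $h$ is holomorphic and multivalued away from the loci in (ii). Its branches differ by elements of $\PP$, and $j(\gamma,Z)^2h(\gamma Z)-h(Z)\in\PP$ for all $\gamma\in\Gamma$.
\item[(ii)] \emph{Singularities.} Near each point of $\mathbb{D}$,
\begin{equation}\label{singbeta}
h=-\frac{1}{4\pi i}\sum_{\pm\lambda\ \rm primitive}\beta(\lambda)\,(\lambda\cdot X)^2\log(\lambda\cdot X)+\text{holomorphic}.
\end{equation}
The sum has one term for each pair $\pm\lambda$ with $\lambda\cdot X=0$ at that point, which requires $N(\lambda)<0$. There is a number $N_0>0$ such that $\beta(\lambda)=0$ for $N(\lambda)<-N_0$.
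\end{itemize}
Here $\beta(\lambda)$ is the $\beta$-function coefficient of the states that become massless. The last condition says that there are finitely many singular loci up to duality, and $N_0$ is arbitrary.

By (i), $\beta$ is $\Gamma$-invariant. By Eichler's criterion it is then a function $\beta(N,\mu)$ of the norm and the class only. Every pair $(N,\mu)$ that occurs in $L^*$ is realized by a primitive vector $(n,\ell,1)$. Hence the equations
\begin{equation}\label{cdef}
\beta(N,\mu)=\sum_{k\geq1}k^2\,c(k^2N,k\mu),\qquad N<0,
\end{equation}
can be solved recursively for unique numbers $c(N,\mu)$ that vanish for $N<-N_0$. We write $c(\lambda)=c(N(\lambda),[\lambda])$. In \eqref{singbeta} we may now replace $\beta$ by $c$, provided we sum over all pairs $\pm\lambda$, primitive or not.

\section{The modular prepotential}
\label{sec:prep}

In this section, we find all solutions of (i) and (ii). We use $q=\ee(\tau)$ and $\zeta^\ell=\ee(\ell\cdot z)$. Let $\Omega$ be the convex part of the future cone where $Q(Y)>N_0$. The walls $v\cdot Y=0$ with $N(v)<0$ and $c(v)\neq0$ are locally finite and divide $\Omega$ into chambers. We are going to prove the following statements, for every $K$ of rank $P\geq1$.
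\begin{itemize}\itshape
\item[\rm(a)] If $h$ satisfies {\rm(i)} and {\rm(ii)}, the numbers $c(N,\mu)$ extend uniquely to $N\geq0$ in such a way that
\begin{equation}\label{phi}
\varphi(\tau,z)=\sum_{n\in\ZZ,\ \ell\in K^*}c\big(n-\tfrac12\ell^2,[\ell]\big)\,q^n\zeta^\ell
\end{equation}
is a weakly holomorphic Jacobi form of weight $-2$ and index $K$.
\item[\rm(b)] The singularities determine $h$ modulo $\PP$. For $Y$ in a chamber $W$ there is a cubic form $p_W$ such that
\begin{equation}\label{trilog}
h=\frac16\,p_W(Z)+\frac{1}{(2\pi i)^3}\sum_{v\cdot Y>0}c(v)\,\Li_3\big(\ee(v\cdot Z)\big)\quad\text{modulo }\PP .
\end{equation}
\item[\rm(c)] Every weakly holomorphic Jacobi form of weight $-2$ and index $K$ arises in this way.
\end{itemize}
The condition $P\geq1$ is essential. For $P=0$ one can add to $h$ any product of weakly holomorphic forms of weight $-2$ in $\tau$ and in $\omega$, which is why a growth condition is needed in \cite{dWKLL,AFGNT}.

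\subsection{Yukawa couplings}
\label{sec:yuk}

The counterparts of $\partial_T^3h$ and $\partial_U^3h$ are the Yukawa couplings along null directions,
\begin{equation}
C(Z,u)=\partial_u^3h(Z),\qquad Q(u)=0 .
\end{equation}
They vanish for all null $u$ if and only if $h\in\PP$. To see this, expand $h$ in homogeneous polynomials around any point, which we may move to the origin because $\PP$ is translation invariant. In each degree the solutions form a representation of the orthogonal group of $Q$. They are therefore spanned by products $Q^jH_l$, with $H_l$ harmonic of degree $l$. On the line $Z+tu$ such a product has leading term $t^{j+l}\langle Z,u\rangle^jH_l(u)$, and a non-zero harmonic polynomial is not divisible by $Q$. Thus the solutions are the products with $j+l\leq2$, which span $\PP$.

In particular, no homogeneous polynomial of degree five is a solution. Since constant differential operators are dual to polynomials, the operators $\partial_i\partial_j\partial_u^3$ span all those of order five. Hence \emph{every fifth derivative of $h$ is a constant linear combination of second derivatives of $C$}.

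To make duality manifest, we extend $h$ to a function $\hat h(X)$ of degree two on the null cone. If $X$ and $U$ span a totally null plane, we set $C(X,U)=\partial_t^3\hat h(X+tU)|_{t=0}$. For null $u$ we have $X(Z+tu)=X+t\,\partial_uX$, so that $C(Z,u)=C(X,\partial_uX)$. Every allowed $U$ has the form $\partial_uX+\epsilon X$. On the null plane the second derivatives of $\hat h$ have degree zero, so $C$ does not depend on $\epsilon$. Then (i) and (ii) imply:
\begin{itemize}
\item[(Y1)] $C(X,U)$ is single-valued and meromorphic, has degree $-1$ in $X$, is a cubic form in $U$, and is invariant under $U\to U+\epsilon X$;
\item[(Y2)] $C(\gamma X,\gamma U)=C(X,U)$ for all $\gamma\in\Gamma$;
\item[(Y3)] near each point, $\displaystyle C=-\frac{1}{2\pi i}\sum_{\pm\lambda}c(\lambda)\frac{(\lambda\cdot U)^3}{\lambda\cdot X}+\text{holomorphic}$.
\end{itemize}
The next two subsections use only these three properties.

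\subsection{Singularities and wall crossing}
\label{sec:wall}

No pole with $m_0\neq0$ has $Y\in\Omega$. Indeed, completing the square gives $\lambda\cdot X=m_0Q(Z')-N(\lambda)/m_0$, where $Z'$ is a real translate of $Z$. If this vanishes, ${\rm Re}Z'$ is orthogonal to the timelike vector $Y$, and so $Q(Y)=Q({\rm Re}Z')-N(\lambda)/m_0^2\leq N_0$.

The remaining poles lie over the walls. In each chamber we thus have an absolutely convergent Fourier series
\begin{equation}
C(Z,u)=\sum_{w}A_w(Y,u)\,\ee(w\cdot Z),\qquad w\in\ZZ\oplus K^*\oplus\ZZ,
\end{equation}
whose coefficients depend on $Y$ only through the chamber. To compare chambers, take a small ball in $\Omega$ and consider
\begin{equation}\label{cot}
C(Z,u)-\frac i2\sum_{\pm v}c(v)\,(v\cdot u)^3\cot(\pi\,v\cdot Z),
\end{equation}
summed over the finitely many pairs $\pm v$ whose walls meet the ball. By (Y3), and because $c(n_0,v,0)$ does not depend on $n_0$, this function is holomorphic for all $Y$ in the ball. Its Fourier coefficients are therefore constant there. For ${\rm Im}\,x>0$ we have $\frac i2\cot\pi x=\frac12+\sum_{k\geq1}\ee(kx)$. Since $\Omega$ is connected, it follows that for $w\neq0$
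\begin{equation}\label{AR}
A_w(Y,u)=R_w(u)+
\begin{cases}\hat c(w)\,(w\cdot u)^3&\text{if }N(w)<0\text{ and }w\cdot Y>0,\\ 0&\text{otherwise,}\end{cases}
\qquad \hat c(w)=\sum_{k|w}\frac{c(w/k)}{k^3},
\end{equation}
where the cubic form $R_w$ is the same in all chambers. By (Y2), $R_{gw}(gu)=R_w(u)$ for $g\in\Gamma_M$.

We call the constant term $p_W(u)$. By \eqref{cot}, it jumps by $\sum_{k\geq1}c(kv)(kv\cdot u)^3$ when $v\cdot Y$ turns positive, for primitive $v$. It also obeys $p_{gW}(gu)=p_W(u)$. These two conditions determine it on the light cone, since the difference of two solutions is a $\Gamma_M$-invariant cubic form.

\subsection{The large volume limit}
\label{sec:cusp}

It remains to find $R_w$. We look first at $u=u_0$, that is, at $\partial_\omega^3h$. By (Y3), charges with $m=m_0=0$ produce no pole in this component. For $m>0$ one has the identity
\begin{equation}
v\cdot Y=\frac{m}{\tau_2}\,Q(Y)+\frac{\tau_2}{m}\left[N(v)+\frac12\Big(\ell+\frac{m\,z_2}{\tau_2}\Big)^2\right].
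\end{equation}
In the region $Q(Y)>N_0\max(1,\tau_2^2)$, the product $v\cdot Y$ thus has the sign of $m$ for every wall with $m\neq0$. Hence $C(Z,u_0)$ is holomorphic in this region, which is reached for any $(\tau,z)$ by taking $\omega_2$ large. We can expand
\begin{equation}
C(Z,u_0)=\sum_{m\in\ZZ}\varphi_m(\tau,z)\,\ee(m\omega),
\end{equation}
where each $\varphi_m$ is holomorphic for $\tau_2>0$ and all $z$. Negative $m$ must be allowed at this stage, as we have assumed nothing at infinity. The transformations \eqref{sl2} and $E_{u_0,k}$ preserve $\partial_\omega$. By (Y2), $\varphi_m$ therefore transforms as a Jacobi form of weight $-2$ and index $mK$.

In particular, $|\varphi_m|\exp(-\pi mz_2^2/\tau_2)$ is periodic under $z\to z+K+\tau K$, and so is bounded at fixed $\tau$. If $m<0$, then $\varphi_m$ is a bounded entire function of $z$ that decays at large $z_2$. By Liouville's theorem it vanishes. This is where the Wilson lines replace the growth condition. Comparing with \eqref{AR}, we find $R_w(u_0)=0$ whenever $w\cdot u_0<0$. By covariance, $R_w(u)=0$ for all $u\in\Gamma_Mu_0$ with $w\cdot u<0$.

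Let us call $w=(n,\ell,m)\neq0$ future-directed if $N(w)\geq0$ and $n,m\geq0$. Any other non-zero $w$ is negative on an open set of future null rays. Since the orbit of $u_0$ is dense, we conclude that
\begin{equation}\label{koecher}
R_w=0\quad\text{on the light cone, unless $w$ is future-directed.}
\end{equation}

Now let $m>0$. By \eqref{AR} and \eqref{koecher}, the coefficient of $q^n\zeta^\ell$ in $\varphi_m$ equals $m^3\hat c(w)$ whenever $N(w)<0$. It vanishes for $N(w)<-m^2N_0$, so $\varphi_m$ is weakly holomorphic. For $m=1$ the vector $w$ is primitive and $\hat c(w)=c(w)$. Thus $\varphi=\varphi_1$ has the singular coefficients $c(N,\mu)$. It is the only such form, because holomorphic Jacobi forms of negative weight vanish. This proves (a).

The coefficients of $\varphi$ define $c(w)$ and $\hat c(w)$ for $N(w)\geq0$ as well. The Hecke transform $\varphi|V_m$ has weight $-2$, index $mK$ and coefficients $\hat c(n,\ell,m)$, see \eqref{hecke}. The difference $\varphi_m-m^3\varphi|V_m$ has no singular coefficients, and so it vanishes. Therefore
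\begin{equation}
R_w(u)=\hat c(w)\,(w\cdot u)^3
\end{equation}
holds for $u=u_0$ and future-directed $w$ with $w\cdot u_0>0$. Since $\hat c$ is $\Gamma_M$-invariant, it holds for every $u$ in the orbit with $w\cdot u>0$. This inequality excludes at most one null ray, so by density the formula holds for all null $u$. Altogether,
\begin{equation}\label{Cfinal}
C(Z,u)=p_W(u)+\sum_{w\cdot Y>0}\hat c(w)\,(w\cdot u)^3\,\ee(w\cdot Z).
\end{equation}
The series still converges absolutely without the factor $(w\cdot u)^3$. Indeed, if $u$ runs over a finite spanning set of null vectors in $M$, then $\max_u|w\cdot u|\geq1$. Hence \eqref{Cfinal} is the Yukawa coupling of the right-hand side of \eqref{trilog}. All its ingredients are fixed by the singularities, and $C$ fixes $h$ modulo $\PP$. This proves (b).

\subsection{Existence}

To prove (c), we first construct $C$. We use a regularized theta integral \cite{HM,Bor}, modelled on the one for $\partial_T^3h$ in \cite{AFGNT}. Let $f_\mu(\rho)=\sum_Nc(N,\mu)\ee(N\rho)$ be the vector-valued form of weight $-2-P/2$ associated with $\varphi$. Here $\rho=\rho_1+i\rho_2$ is an auxiliary variable. We set
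\begin{equation}
U_\perp=U-\frac{U\cdot\bar X}{X\cdot\bar X}X,\qquad\alpha=\lambda\cdot U_\perp,\qquad r=\frac{(\lambda\cdot X)(\lambda\cdot\bar X)}{X\cdot\bar X},
\end{equation}
and define
\begin{equation}\label{theta}
C(X,U)=\frac{i}{X\cdot\bar X}\int_{\mathcal F}d\rho_1d\rho_2\sum_{\lambda\in L^*}f_{[\lambda]}(\rho)\,\ee(-\rho N(\lambda))\;\alpha^3\,(\lambda\cdot\bar X)\,e^{-4\pi\rho_2r}.
\end{equation}
The integral is over the fundamental domain, with the $\rho_1$-integration performed first. The polynomial $\alpha^3(\lambda\cdot\bar X)$ is harmonic of bidegree $(1,3)$, so the integrand has weight $(2,2)$ by \eqref{siegel}.

For $\rho_2\geq1$, the $\rho_1$-integration replaces $f_{[\lambda]}\,\ee(-\rho N)$ by $c(\lambda)$. The resulting sum converges, because $c(\lambda)=O(e^{A\sqrt{|N|}})$ for some $A$, $N\leq r$, and the positive definite form $2r-N$ is at most $2r+N_0$. Locally, only finitely many terms can be singular. Each contributes $ic(\lambda)\alpha^3e^{-4\pi r}/(4\pi\lambda\cdot X)$. Adding the terms $\pm\lambda$ gives the poles in (Y3), with a smooth remainder. The homogeneity and invariance properties in (Y1) and (Y2) are manifest.

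We still have to check holomorphy. The expression \eqref{theta} does not contain $\bar U$ and has degree zero in $\bar X$. It is thus enough to vary $\bar X$ by a vector $\xi$ orthogonal to $X$ and $\bar X$. With $\eta=\lambda\cdot\xi$ and $\varepsilon=U\cdot\xi$, we find
\begin{align}
\delta\left[\alpha^3(\lambda\cdot\bar X)e^{-4\pi\rho_2r}\right]
&=\left[\alpha^3\eta\,(1-4\pi\rho_2r)-3\varepsilon\alpha^2r\right]e^{-4\pi\rho_2r}\nonumber\\
&=-2i\frac{\partial}{\partial\bar\rho}\left[\rho_2\Big(\alpha^3\eta+\frac{3\varepsilon\alpha^2}{4\pi\rho_2}\Big)e^{-4\pi\rho_2r}\right].
\end{align}
The round bracket in the last line is $\exp(-\nabla^2/8\pi\rho_2)$ applied to $\alpha^3\eta$, which has bidegree $(0,4)$. By \eqref{siegel}, the varied integrand is then the $\bar\rho$-derivative of a form of weight $(2,0)$. Stokes' theorem leaves only a boundary term at $\rho_2\to\infty$. Away from the poles it vanishes, since $r>0$ for every contributing $\lambda\neq0$ and $\alpha=0$ for $\lambda=0$. So $C$ is holomorphic away from the poles. The smooth remainder in (Y3) is then holomorphic too, and $C$ satisfies (Y1)--(Y3).

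By sections \ref{sec:wall} and \ref{sec:cusp}, in a chamber $C$ is the Yukawa coupling of the function $h$ in \eqref{trilog}. By section \ref{sec:yuk}, the fifth derivatives of $h$ are combinations of derivatives of $C$. Integrating them continues $h$ along every path that avoids the poles, with $\partial_u^3h=C$ on each branch. Differences of branches and the functions $\hat h\circ\gamma-\hat h$ have vanishing Yukawa couplings, which gives (i). After subtracting the logarithms in \eqref{singbeta}, all fifth derivatives are holomorphic by (Y3), which gives (ii). This proves (c).

Physical shifts of theta angles are real, and for real $c(\lambda)$ this can always be arranged. In that case the monodromies around the singular loci are real. The imaginary parts of the shifts in (i) then define a cocycle of $\Gamma$. It is a coboundary by Margulis' vanishing theorem, and so it is removed by adding an element of $\PP$ to $h$.

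\section{Applications}
\label{sec:app}

Statements (a) and (c) give an exact criterion for a massless spectrum to be compatible with duality. By the obstruction theorem of appendix \ref{app}, a prepotential exists if and only if
\begin{equation}
\sum_{N<0,\,\mu}c(N,\mu)\,g(-N,\mu)=0
\end{equation}
for the coefficients $g$ of every cusp form of weight $4+P/2$ in the dual Weil representation. For example, let $K$ be unimodular and let the only singularities be those of pure ${\rm SU}(2)$ enhancement, $c(-1,0)=-2$. For $P=8$ the unique solution is $f=-2E_6/\Delta$, as in the model of \cite{HM}. For $P=16$ there is none, since $\Delta f$ would be a holomorphic form of weight two.

Jacobi forms of weight $-2$ exist for every $P$ if poles of high order are allowed. In the rest of this section we show that further spacetime conditions exclude such poles. We denote the coefficient of $q^n\zeta^\ell$ in $\varphi$ by $c_{n,\ell}$.

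\subsection{Massless spectrum and six-dimensional anomalies}

We add two assumptions on the spectrum.
\begin{itemize}
\item[(iii)] \emph{Light states.} On $\lambda\cdot X=0$, the massless states of charge $\pm\lambda$ are $n_H(\lambda)\geq0$ hypermultiplets and $n_W(\lambda)\in\{0,1\}$ pairs of $W$-boson multiplets. The index $n_H-2n_W$ depends only on $N(\lambda)$ and $[\lambda]$.\footnote{For primitive charges this follows from duality. In general it follows if the index of a charge $(n_0,v,0)$ does not depend on the Kaluza--Klein momentum $n_0$. Indeed, every charge is dual to some $(0,v,0)$, and $(1,v,0)$ is primitive with the same norm and class.} If $n_W(\lambda)=1$, every charge in $L^*$ is an integral weight of the enhanced ${\rm SU}(2)$.
\item[(iv)] \emph{Six-dimensional origin.} For $\omega_2\to\infty$ the theory is the torus reduction of a $(1,0)$ supergravity with one tensor, $V$ vector and $H$ hypermultiplets. The terms of \eqref{trilog} with $m=0$ are due to its Kaluza--Klein modes, so that
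\begin{equation}\label{KK}
\sum_\ell c_{0,\ell}\,\zeta^\ell=\sum_{\rm hypers}(\zeta^{\ell}+\zeta^{-\ell})-2\sum_{\rm vectors}\zeta^\ell-8 .
\end{equation}
\end{itemize}
The constant in \eqref{KK} is the index of the gravity and tensor multiplets. If $H_0$ hypermultiplets are neutral under the Cartan subalgebra, then $c_{0,0}=2H_0-2P-8$.

The $\beta$-function coefficient is $\beta(\lambda)=\sum_kk^2(n_H-2n_W)(k\lambda)$, so \eqref{cdef} gives $c=n_H-2n_W$. As in \cite{BLM}, integrality of the weights means that the coroot $\lambda/N(\lambda)$ of a $W$-boson lies in $L$. Its norm $1/N(\lambda)$ is then an integer, and so $N(\lambda)\geq-1$. Hence
\begin{equation}\label{pos}
c(\lambda)\geq-2\quad\text{for }N(\lambda)<0,\qquad c(\lambda)=n_H(\lambda)\geq0\quad\text{for }N(\lambda)<-1 .
\end{equation}
No bound on the charges of hypermultiplets has been assumed.

By (a), $E_4(\tau)\varphi(\tau,0)$ is weakly holomorphic of weight two, so its constant term vanishes. This reads
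\begin{equation}
2(H-V)-8=-240\sum_{n\geq1}\sigma_3(n)\sum_\ell c_{-n,\ell}\, .
\end{equation}
Every coefficient on the right has $N<-1$, except $c_{-1,0}\geq-2$. Duality therefore implies $H-V\leq244$. The value $H-V=244$, which cancels the irreducible gravitational anomaly, is attained if and only if
\begin{equation}\label{polar}
\varphi=-\frac2q+\sum_\ell c_{0,\ell}\,\zeta^\ell+O(q),\qquad\sum_\ell c_{0,\ell}=480 .
\end{equation}
In this case $\varphi(\tau,0)=-2E_4E_6/\Delta$, whose coefficients grow like the degeneracies of a heterotic string.

From now on we assume that the six-dimensional anomalies cancel. Let $S_k(z)=\sum_\ell c_{0,\ell}(\ell\cdot z)^k$. The quartic expression in \eqref{taylor} has weight two for $\varphi$. Inserting \eqref{polar} and $E_2=1-24q+\dots$, the vanishing of its constant term gives
\begin{equation}\label{quartic}
S_4=\tfrac12z^2S_2-12(z^2)^2 .
\end{equation}
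This is the mechanism by which modularity factorizes anomalies \cite{SW}, although here $\tau$ is a spacetime modulus.

We compare \eqref{quartic} with the Green--Schwarz conditions, restricted to the Cartan subalgebra (see e.g.~\cite{PT}). In terms of the anomaly coefficients $\mathbf a,\mathbf b(z)\in\mathbb{R}^{1,1}$, they are
\begin{equation}
\mathbf a\cdot\mathbf a=8,\qquad S_2=-12\,\mathbf a\cdot\mathbf b,\qquad S_4=6\,\mathbf b\cdot\mathbf b .
\end{equation}
We use a null basis, $\mathbf a\cdot\mathbf b=a_1b_2+a_2b_1$, in which the first components are those that multiply $s$. Then $b_1=z^2$ by \eqref{F}. We write $a_1=-2\kappa$, so that $a_2=-2/\kappa$. The heterotic string has $\kappa=1$, but for now $\kappa$ is any non-zero real number. Eliminating $b_2$ gives $S_4=z^2S_2/(2\kappa)-12(z^2)^2/\kappa^2$. Together with \eqref{quartic}, this yields
\begin{equation}\label{alt}
\kappa=1\qquad\text{or}\qquad S_2=24\Big(1+\frac1\kappa\Big)z^2 .
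\end{equation}
In both cases $\kappa$ is rational, as one sees by taking $z\in K$.

\subsection{The gravitational coupling}

We turn to the holomorphic $R^2$-coupling $F_1$, which also controls the species scale \cite{vdH,CL}. We normalize it so that a light hypermultiplet contributes $-\frac1{12}\log(\lambda\cdot X)$. Reducing the Green--Schwarz term then gives the tree-level value $-2\pi i\kappa s$ \cite{GKK}.

The dilaton $s$ shifts under duality. The combination which is invariant up to constants is \cite{dWKLL,HM}\footnote{The magnetic periods are the first derivatives, on the null cone, of $\hat h=(X^0)^2h(X/X^0)+\frac s2X\cdot X$. The ${\rm O}(2,P+2)$-invariant wave operator applied to $\hat h$ gives $\Box h+\frac12(P+4)s$, and it maps quadratic forms to constants.}
\begin{equation}
\tilde s=s+\frac{2}{P+4}\,\Box h,\qquad\Box=\partial_\tau\partial_\omega-\tfrac12\partial_z^2 .
\end{equation}
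Accordingly, we write the perturbative coupling as
\begin{equation}\label{F1def}
F_1=-2\pi i\kappa\,\tilde s+\tfrac1{12}\,G(Z).
\end{equation}
Consider a singular locus with $m_0=0$, where $s$ is regular. Each pair $\pm\lambda$ contributes $-c(\lambda)\log(\lambda\cdot X)$ to $12F_1$. By (ii), it contributes $-\frac{1}{2\pi i}c(\lambda)N(\lambda)\log(\lambda\cdot X)$ to $\Box h$. All other loci are dual to these. Moreover, the variation of $F_1$ under duality has to cancel that of the non-holomorphic term generated by massless loops. With $n_V=P+3$ vector multiplets, the coefficient of this term is \cite{BCOV,KLT}
\begin{equation}
b_{\rm grav}=46+2(H_0-n_V)=c_{0,0}+48 .
\end{equation}
Duality of the gravitational coupling, our last assumption, thus takes the following form.
\begin{itemize}
\item[(v)] \emph{The $R^2$-coupling.} For all $\gamma\in\Gamma$, $G(\gamma Z)=G(Z)-\frac12b_{\rm grav}\log j(\gamma,Z)+{\rm const}$. Near each point of $\mathbb{D}$,
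\begin{equation}\label{Gsing}
G=-\sum_{\pm\lambda}c(\lambda)\left(1+\frac{24\kappa N(\lambda)}{P+4}\right)\log(\lambda\cdot X)+\text{holomorphic}.
\end{equation}
\end{itemize}

Since $\kappa$ is rational and characters of $\Gamma$ have finite order, a power of $e^{-G}$ is a meromorphic automorphic form. By Bruinier's converse theorem it is a Borcherds product. Hence there is a weakly holomorphic Jacobi form $\psi$ of weight zero whose singular coefficients are those in \eqref{Gsing}, and whose $q^0\zeta^0$-coefficient is $b_{\rm grav}$.

A second form of weight zero is the Serre derivative of $\varphi$,
\begin{equation}
\psi_0=E_2\varphi+\frac{24}{P+4}\,D\varphi,
\end{equation}
where $D$ multiplies each coefficient by $N$. The terms proportional to $N$ cancel in the singular part of $\chi=\psi-\kappa\psi_0$. Thus \emph{the Jacobi form $\chi$ has the same singular coefficients and the same $q^0\zeta^0$-coefficient as}
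\begin{equation}\label{chi}
(1-\kappa E_2)\,\varphi+48 .
\end{equation}
These include all terms with $n\leq0$, so \eqref{polar} gives
\begin{equation}\label{chiexp}
\chi=(1-\kappa)\Big(-\frac2q+48+\sum_\ell c_{0,\ell}\zeta^\ell\Big)+O(q).
\end{equation}
For $\chi$, the quadratic expression in \eqref{taylor} has weight two. Its constant term vanishes, which means $(1-\kappa)(S_2-48z^2)=0$. If $\kappa\neq1$, then $S_2=48z^2$, and the second option in \eqref{alt} gives $\kappa=1$, a contradiction. We have arrived at
\begin{equation}
\kappa=1 .
\end{equation}

\subsection{Level matching and the rank of the gauge group}

For $\kappa=1$, the $q^0\zeta^0$-coefficient of $\chi$ vanishes by \eqref{chiexp}. By \eqref{chi}, its singular coefficients are
\begin{equation}\label{chising}
24\sum_{k\geq1}\sigma_1(k)\,c(N-k,\mu),\qquad N<0 .
\end{equation}
Only charges of norm below $-1$ appear here, so by \eqref{pos} every term is a non-negative integer. The Borcherds product of $\chi$ is therefore holomorphic and has weight zero. Such a form is constant and has no zeros. Hence all the sums \eqref{chising} vanish, and so does each of their terms:
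\begin{equation}\label{level}
c(\lambda)=n_H(\lambda)=0\qquad\text{for }N(\lambda)<-1 .
\end{equation}
This is the level-matching bound of the heterotic string.

By \eqref{level}, $\Delta f$ is holomorphic at the cusp. It is non-zero by \eqref{polar}, so its weight $10-P/2$ cannot be negative. If $P=20$, then $\Delta f$ is constant. In that case $f_0=-2/\Delta$, so $c_{0,0}=-48$ and $H_0=0$.

Finally, $\chi$ is now a holomorphic Jacobi form of weight zero, so it vanishes and $\psi=\psi_0$. This fixes $G$ up to a constant. We insert its product expansion and \eqref{trilog} into \eqref{F1def}. The terms coming from $D\varphi$ cancel, and for large $Q(Y)$ we are left with
\begin{equation}\label{F1}
F_1=-2\pi i\,s+(\text{affine function of }Z)+\frac1{12}\sum_{v\cdot Y>0}\tilde c(v)\,\Li_1\big(\ee(v\cdot Z)\big),
\end{equation}
where $\tilde c$ are the coefficients of $E_2\varphi$. This agrees with the world-sheet computation \cite{CCL,EW1}.

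We can summarize this section as follows. \emph{If $P\geq1$, assumptions {\rm(i)--(v)} hold and the six-dimensional anomalies cancel, then $\kappa=1$, the perturbative $R^2$-coupling is \eqref{F1}, every massless state has $N(\lambda)\geq-1$, and}
\begin{equation}
P\leq20,
\end{equation}
\emph{with equality only if there are no neutral hypermultiplets.}

The bound is attained by the rank-20 asymmetric orbifolds without neutral hypermultiplets of \cite{BHTV}. For six-dimensional fields, \eqref{level} says that $\ell^2\leq2$. This does not follow from the anomaly equations. For instance, a ${\rm U}(1)$ theory with 85 neutral hypermultiplets, 159 of charge one and one of charge three solves them with $\mathbf a=(-2,-2)$ and $\mathbf b=(4,10)$. For the lattice $K$ generated by a vector of square $4$, the last state has $\ell^2=9/4$. The corresponding weak coupling limit therefore cannot be T-duality covariant.

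\subsection{Other directions}

We have assumed the duality group rather than derived it. We have not treated the smaller groups that occur in freely acting orbifolds, nor terms that are non-perturbative in $s$. Statement (c) produces a consistent perturbative special geometry, and not necessarily a string vacuum. In particular, we have not imposed integrality of the theta-angle shifts, which gives further conditions \cite{EW2}. For non-abelian groups, world-sheet unitarity gives bounds involving the dual Coxeter number \cite{KSV,TV}, which are stronger than \eqref{level} at higher level. It would be interesting to know whether these also have a spacetime derivation.

\appendix
\section{Elements of Jacobi forms and automorphic products}
\label{app}

In this appendix we state the published results used in the text. Throughout, $P\geq1$, $E_k$ are the normalized Eisenstein series, $\Delta$ is the cusp form of weight twelve, and $\sigma_k$ are the divisor sums.

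\subsection{Jacobi forms}

We refer to \cite{EZ}, and to \cite{CG} for lattice index. A Jacobi form of weight $k$ and index $mK$ is holomorphic for $\tau_2>0$ and all $z$. For $x,x'\in K$ it satisfies
\begin{align}
\varphi\Big(\frac{a\tau+b}{c\tau+d},\frac{z}{c\tau+d}\Big)&=(c\tau+d)^k\,\ee\Big(\frac{mc\,z^2}{2(c\tau+d)}\Big)\varphi(\tau,z),\\
\varphi(\tau,z+x\tau+x')&=\ee\big(-\tfrac m2x^2\tau-m\,x\cdot z\big)\,\varphi(\tau,z).
\end{align}
For $m>0$, the coefficient of $q^n\zeta^\ell$ is called singular if $N=nm-\frac12\ell^2<0$. The form is weakly holomorphic if $N$ is bounded below on its support. It is holomorphic if all singular coefficients vanish.

The coefficients depend only on $N$ and on $\ell$ modulo $mK$. They assemble into a vector-valued modular form of weight $k-P/2$, which for $m=1$ transforms in the Weil representation of $L$. Holomorphic vector-valued forms vanish in negative weight and are constant in weight zero. In particular, holomorphic Jacobi forms of weight $k\leq0$ vanish. A scalar weakly holomorphic form of weight two has no constant term.

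Let $\varphi$ have weight $k$, index $K$ and coefficients $c$. Then
\begin{equation}\label{hecke}
\varphi|V_m=\sum_{n,\ell}\ \sum_{d|(n,\ell,m)}d^{\,k-1}\,c\Big(\frac{nm-\ell^2/2}{d^2},\Big[\frac\ell d\Big]\Big)\,q^n\zeta^\ell
\end{equation}
has weight $k$ and index $mK$. The Serre derivative $D\varphi-\frac1{12}(k-P/2)E_2\varphi$ has weight $k+2$ and index $K$. The Taylor coefficients in $z$ of $\exp(\pi^2E_2z^2/6)\varphi$ are scalar modular forms. Hence
\begin{equation}\label{taylor}
\sum_{n,\ell}c_{n,\ell}\,q^n\Big[(\ell\cdot z)^2-\frac{z^2E_2}{12}\Big],\qquad
\sum_{n,\ell}c_{n,\ell}\,q^n\Big[(\ell\cdot z)^4-\frac{(\ell\cdot z)^2z^2E_2}{2}+\frac{(z^2)^2E_2^2}{48}\Big]
\end{equation}
have weights $k+2$ and $k+4$.

For even $k\leq0$, consider a finite set of singular coefficients symmetric under $\mu\to-\mu$. The obstruction theorem \cite{BorGKZ,Bru} says that it comes from a weakly holomorphic form of weight $k$ and index $K$ if and only if it pairs to zero with all cusp forms of weight $2-k+P/2$ in the dual Weil representation.

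\subsection{The duality group and theta lifts}

The lattice $L$ contains two orthogonal hyperbolic planes. Eichler's criterion then says that primitive vectors of $L^*$ with equal norm and class are related by $\Gamma$ \cite[Proposition 3.3]{GHS}. Since $\Gamma$ is a lattice in a simple Lie group of real rank two, its abelianization is finite, and its first cohomology vanishes in every finite-dimensional real representation \cite{Mar}. Holomorphic automorphic forms of weight zero are constant, by the Koecher principle.

Let $p(\lambda)$ be a polynomial of bidegree $(d_+,d_-)$. This means that it is homogeneous of degree $d_+$ on the positive plane spanned by ${\rm Re}X$ and ${\rm Im}X$, and of degree $d_-$ on the orthogonal complement. Let $\nabla^2$ be the Laplacian of the positive definite metric obtained by reversing the sign on that complement. If $f$ has weight $-2-P/2$, then by \cite[Theorem 4.1]{Bor}
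\begin{equation}\label{siegel}
\sum_{\lambda\in L^*}f_{[\lambda]}(\rho)\,\ee(-\rho N(\lambda))\,\big(e^{-\nabla^2/8\pi\rho_2}p\big)(\lambda)\,e^{-4\pi\rho_2r}
\end{equation}
has weight $(d_--1,\,d_++1)$ in $(\rho,\bar\rho)$.

Let $\psi$ be a weakly holomorphic Jacobi form of weight zero and index $K$, whose singular coefficients $c_\psi$ are integers. By Borcherds' theorem (\cite[Theorem 13.3]{Bor}, \cite[Theorem 3.22]{Bru}), there is a non-zero meromorphic automorphic form $\Psi$ for $\Gamma$, of weight $\frac12c_\psi(0,0)$ and with a multiplier of finite order. For primitive $\lambda$, its order along $\lambda\cdot X=0$ is $\sum_{k\geq1}c_\psi(k\lambda)$, and it has no other zeros or poles. In a chamber and for large $Q(Y)$, $-\log\Psi$ equals $\sum_{v\cdot Y>0}c_\psi(v)\Li_1(\ee(v\cdot Z))$ plus an affine function of $Z$. Conversely, every meromorphic automorphic form for $\Gamma$ whose divisor has this form is a constant multiple of such a product \cite[Theorem 5.12]{Bru}.

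\end{document}
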